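\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Dense windows of stability in weakly coupled Tchebyscheff maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dettmann found stable synchronised states in four of Beck's six lattices of
coupled Tchebyscheff maps, in a sequence of narrow windows accumulating at zero
coupling. This paper proves that on every ring of even size, and more generally
on every finite bipartite lattice, stable periodic states exist for an open and
dense set of couplings in an interval $(0,a_0)$. The number $a_0$ does not
depend on the lattice. The result covers all six models and their analogues of
every degree, including the diffusively coupled fully chaotic logistic map. For
a residual set of couplings in $(0,a_0)$, each of these lattices has infinitely
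many periodic attractors.
\end{abstract}

\section{Introduction}
A coupled map lattice is an array of maps, each perturbed at every time step by
its neighbours~\cite{K93}. Beck proposed lattices of Tchebyscheff maps as a
deterministic source of the noise in stochastic quantisation~\cite{B95}, and
related averages in six such models to parameters of particle
physics~\cite{B02}. The proposal needs the lattice to inherit the chaos of the
individual maps.

Dettmann~\cite{D02} showed that this can fail at arbitrarily small coupling $a$.
In four of the models he found a linearly stable synchronised state of each
large period $\tau$, near a single value of $a$ proportional to $N^{-2\tau}$,
where $N$ is the degree of the map. The other two models have no stable
synchronised periodic states. Dettmann and Lippolis~\cite{DL} later saw small
windows of stability numerically for two coupled maps, and Lippolis~\cite{L25}
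extended the stability analysis of periods one and two. These results leave open
what happens in the wide gaps between the known windows.

On a large lattice one might expect the gaps to contain intervals without stable
states. Barreto, Hunt, Grebogi and Yorke~\cite{BHGY} argued that windows should
not be found near a typical chaotic system with more positive Lyapunov exponents
than parameters, and windows are observed to become rare in high
dimension~\cite{ASC}. Here there is a single parameter, and the uncoupled system
has one positive exponent for each site.

We prove that for finite bipartite lattices there are no such intervals at weak
coupling: \emph{every} subinterval of a fixed interval $(0,a_0)$ contains a
window. The states used are constant on each of the two sublattices. As in
Ref.~\cite{AGGN}, their linearisation splits into spatial modes. We stabilise
the modes one at a time, adjusting $a$ on successively finer scales.

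Several of the ideas come from bifurcation theory. Sinks near homoclinic
tangencies go back to Gavrilov and Shilnikov~\cite{GS}. Newhouse~\cite{N79}, and
Palis and Viana~\cite{PV} in higher dimension, obtained dense sinks and
residually many parameters with infinitely many sinks, in some intervals near a
generically unfolded tangency of a sufficiently dissipative saddle. Those
theorems neither supply such a saddle nor locate the intervals. Our
Lemma~\ref{l:surv} is in the spirit of the blenders of Bonatti and
D\'{\i}az~\cite{BD}, which Dujardin~\cite{Du} and Taflin~\cite{Ta} used to make
critical orbits meet a repeller robustly near complex product maps. The use of
nonreal multipliers to mix expanding and contracting directions appears in
Ref.~\cite{BDP}, and that of cycles through a source in Ref.~\cite{BCP}. The
difficulty in the present problem is that nothing may be perturbed except $a$.

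Section~\ref{s:lin} constructs the linearly stable states. Their consequences
for the nonlinear dynamics and for Beck's averages are drawn in
Sec.~\ref{s:non}, and the conclusion states what remains open.

\section{Linear stability}\label{s:lin}
\subsection{Formalism}
Fix $N\ge2$, let $T(\cos\theta)=\cos N\theta$, and let $g(\Phi)$ be one of
$T(\Phi)$, $-T(\Phi)$, $\Phi$, $-\Phi$. These are the models $NA$, $NA^-$, $NB$,
$NB^-$; Beck's six are the four with $N=2$, together with $3A$ and $3B$. A
\emph{lattice} will mean a finite bipartite graph without isolated sites. The
field $\Phi_{x,t}\in[-1,1]$ evolves by
\begin{equation}\label{e:cml}
\Phi_{t+1}=(1-a)T(\Phi_t)+aP\,g(\Phi_t),
\end{equation}
where $T$ and $g$ act at each site and $P$ averages over neighbours.

Suppose that the field equals $u$ on one sublattice and $v$ on the other. If the
labels of the sublattices are exchanged at each step, the pair $(u,v)$ evolves
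under the map of $[-1,1]^2$
\begin{equation}
H_a(u,v)=\bigl((1-a)T(v)+ag(u),\ (1-a)T(u)+ag(v)\bigr).
\end{equation}
The operator $P$ exchanges the sublattices and is self-adjoint when sites are
weighted by their degrees. Let $\Sigma\subset[0,1]$ be the set of moduli of its
eigenvalues; for a ring of even size $X$ these are $|\cos(2\pi j/X)|$. By the
singular value decomposition, there is a basis of perturbations, each supported
on one sublattice, consisting of null vectors of $P$ and pairs with
$Pe=\sigma e'$, $Pe'=\sigma e$. The amplitudes of a pair evolve by
\begin{equation}
J_\sigma(u,v)=\begin{pmatrix}a\sigma g'(u)&(1-a)T'(v)\\
(1-a)T'(u)&a\sigma g'(v)\end{pmatrix},
\end{equation}
and a null vector evolves like a coordinate vector under $J_0$. Note that
$J_1=DH_a$.

For an orbit of $H_a$ of period $\tau$, not necessarily least, let $M_\sigma$ be
the product of the $J_\sigma$ along it. The multipliers of the lattice over time
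$2\tau$ are eigenvalues of the $M_\sigma^2$. The state is therefore linearly
stable if the spectral radii satisfy
\begin{equation}\label{e:stab}
\rho(M_\sigma)<1\qquad\text{for all }\sigma\in\Sigma .
\end{equation}
In the following statement $q_a$ is the unstable antiphase state of period two
described in Sec.~\ref{s:two}.

\begin{theorem}\label{t:main}
There is $a_0>0$, depending only on $N$ and $g$, with the following property.
For every lattice, every open interval $I\subset(0,a_0)$ and every $\epsilon>0$,
there are $a\in I$ and a periodic orbit of $H_a$ satisfying~\eqref{e:stab}. Its
least period exceeds $1/\epsilon$, and it spends more than a fraction
$1-\epsilon$ of its time at distance less than $\epsilon$ from $q_a$.
\end{theorem}

The proof occupies the rest of this section. We reduce $a_0$ finitely many
times, in Lemmas~\ref{l:rot}--\ref{l:first}, always uniformly in
$\sigma\in[0,1]$.

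\subsection{The antiphase state of period two}\label{s:two}
Put $\theta_q=2\pi/(N^2+1)$. The point $q_0=(\cos\theta_q,\cos N\theta_q)$ is
fixed by $H_0$, and there $T'(u)T'(v)=-N^2$, so its multipliers are $\pm iN$. It
continues to a fixed point $q_a$, at which $J_\sigma$ has a nonreal eigenvalue
$\lambda_\sigma=|\lambda_\sigma|e^{i\omega_\sigma}$ close to $iN$. Write
$\lambda=\lambda_1$.

\begin{lemma}\label{l:rot}
Let $0<\sigma<1$ and $\epsilon>0$. Every open interval in $(0,a_0)$ contains an
open subinterval on which the limit points of $(m\omega_1,m\omega_\sigma)$
modulo $2\pi$ are $\epsilon$-dense in the torus, as $m\to\infty$ with either
prescribed parity. In particular the same holds for $m\omega_1$ in the circle.
\end{lemma}
\begin{proof}
At $q_0$ we have $g'(u)+g'(v)\ne0$. For $g=\pm T$, equality would force
$\sin N\theta_q=\sin\theta_q$, that is, $N^2-2N-1=0$. The trace and determinant
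of $J_\sigma(q_a)$ give $\cos\omega_\sigma=\sigma s/\sqrt{1+b\sigma^2s^2}$,
where
\[
s=\frac{a\,[g'(u)+g'(v)]}{2(1-a)\sqrt{-T'(u)T'(v)}},\qquad
b=\frac{4g'(u)g'(v)}{[g'(u)+g'(v)]^2}.
\]
Hence $\pi/2-\omega_\sigma=\sigma s+(\frac16-\frac b2)\sigma^3s^3+O(s^5)$. At
$a=0$ the number $b$ is $1$ or negative, so it is not $1/3$. If
$m_1\omega_1+m_2\omega_\sigma$ is constant in $a$, it follows that
$m_1+m_2\sigma=m_1+m_2\sigma^3=0$, so $m_1=m_2=0$. By analyticity $\pi$,
$\omega_1$, $\omega_\sigma$ are rationally independent for all but countably
many $a$. At such an $a$, finitely many multiples of each parity are
$\epsilon/2$-dense by Kronecker's theorem, and they stay $\epsilon$-dense
nearby. By recurrence, every multiple is a limit point of multiples of the same
parity.
\end{proof}

We shall use Poincar\'e's linearisation at $q_a$. Choose real linear
isomorphisms $L_\sigma:\mathbb C\to\mathbb R^2$, analytic in $(a,\sigma)$, with
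$J_\sigma(q_a)L_\sigma=L_\sigma\lambda_\sigma$, and set
\begin{align*}
\Psi(\zeta)&=\lim_{m\to\infty}H_a^m(q_a+L_1\lambda^{-m}\zeta),\\
E_\sigma(\zeta)&=\lim_{m\to\infty}J_\sigma(\Psi(\lambda^{-1}\zeta))\cdots
J_\sigma(\Psi(\lambda^{-m}\zeta))\,L_\sigma\lambda_\sigma^{-m}.
\end{align*}
All the eigenvalues have modulus close to $N$, so the convergence is geometric,
also for complexified variables. The limits are thus real analytic in
$(\zeta,a,\sigma)$, and for all $\zeta\in\mathbb C$
\begin{equation}\label{e:lin}
H_a(\Psi(\zeta))=\Psi(\lambda\zeta),\qquad
J_\sigma(\Psi(\zeta))E_\sigma(\zeta)=E_\sigma(\lambda\zeta)\lambda_\sigma,
\qquad E_1=D\Psi .
\end{equation}
At $a=0$ we can take
$\Psi=(\cos(\theta_q+\operatorname{Re}\zeta),
\cos(N\theta_q+\operatorname{Im}\zeta))$ and $E_\sigma=D\Psi$ for all $\sigma$.
So on any fixed compact rectangle $\Omega\subset(-1,1)^2$ around $q_0$, and for
small $a$, the $E_\sigma$ are invertible and $\zeta$ is a coordinate. Up to a
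translation it is $O(a)$-close in $C^2$ to $(\arccos u,\arccos v)$.

\subsection{Orbits leaving the critical line}
Let $\theta_c=\pi/2$ if $N=2$ and $\theta_c=2\pi/N$ otherwise. Then
$c=\cos\theta_c$ is a nondegenerate critical point of $T$, with $T(c)=\pm1$ and
$T(T(c))=1$. Put $\gamma(\phi)=g(\cos\phi)$ and
\begin{equation}\label{e:D}
D(\phi)=1-T(c)\gamma(\phi)+\sum_{j\ge1}N^{-2j}\,[1-\gamma(N^j\phi)].
\end{equation}
This function is $C^1$ and nonnegative. It is not constant, since the frequency
of $\gamma$ does not occur in the sum.

Given a compact interval $Y$, a \emph{critical arc} is a curve
\[
u=c+U(\phi),\quad v=\cos\phi,\quad \phi\in Y,\qquad \|U\|_{C^2}<a^{2/3}.
\]
Given $\delta>0$, a point $z$ of the arc is a \emph{survivor} if, for all
$t\ge1$, both coordinates of $H_a^t(z)$ are at distance at least $\delta$ from
the critical points of $T$.

\begin{lemma}\label{l:surv}
There are $\delta,\ell>0$ and an interval $Y$, on which $D>0$ and
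$\sin N\phi\ne0$, such that for all small $a$ every critical arc has infinitely
many survivors outside any two given $\phi$-intervals of length $\ell$.
\end{lemma}

In angle variables the images of the arc have slope of order $\sqrt a$. Moving
along them changes one angle at once and the other only after a long delay. We
keep the slope, and hence the delay, from drifting by sending the orbit
moderately close to $c$ at regular times.

\begin{proof}
\emph{Step 1: angles.} In this proof we do not exchange the labels, and $\|x\|$
is the distance from $x$ to $\pi\mathbb Z$, so $\|Nx\|\le N\|x\|$. With
$u=\cos\theta$ and $v=\cos\phi$, the dynamics lifts to
\[
\theta_{t+1}=N\theta_t+\psi(\theta_t,\phi_t),\qquad
\phi_{t+1}=N\phi_t+\psi(\phi_t,\theta_t),
\]
where $\psi(\theta,\phi)$ is the small solution of
$\cos(N\theta+\psi)=(1-a)\cos N\theta+a\gamma(\phi)$. When $d=\|N\theta\|$
exceeds a large multiple of $\sqrt a$, implicit differentiation gives
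\begin{equation}\label{e:psi}
|\partial_\theta^i\partial_\phi^j\psi|\le Ca\,d^{-1-i}\quad(i+j\le2),\qquad
\partial_\phi\psi=-\frac{a\gamma'(\phi)}{\sin(N\theta+\psi)} .
\end{equation}
We use the coordinates $(w,\phi)$ with $w=N^k\theta$; the delay $k$ is chosen in
Step~3. For a small $\beta>0$, a \emph{standard arc} is a graph $w=f(\phi)$ over
an interval of length $1/20$ on which
\[
\|\phi\|,\|w\|\ge1/20,\qquad |f'-\sqrt2|\le\beta,\qquad |f''|\le\beta .
\]

\emph{Step 2: blocks for the linear map $(w,\phi)\mapsto(Nw,N\phi)$.} Choose
closed arcs $Y_\pm$ of the circle on which $\pm D'>0$. Since $\sqrt2$ is
irrational, there is $n_1$ such that every segment of slope $\sqrt2$ and
$\phi$-length $N^{n_1}/20$ crosses $w\equiv\theta_c\pmod{2\pi}$, at distance at
least one from its ends, with $\phi$ in the middle third of $Y_+$, and likewise
for $Y_-$. Fix $\beta<1/10$ so small that the $n_1$-th images of standard arcs
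have such crossings in the middle halves.

Let $n_2$ be large and $n=n_1+n_2$. For either sign, a standard arc has a subarc
on which
\begin{equation}\label{e:pat}
w_{n_1}\equiv\theta_c+\Delta\pmod{2\pi},\qquad
\tfrac12\le N^{n_2}\Delta\le\tfrac32,\qquad \phi_{n_1}\in Y_\pm .
\end{equation}
At time $n$ it covers $w\in[\frac12,\frac32]$ modulo $2\pi$, so its
$\phi$-length exceeds $3/5$. Shorten it so that this length is $1/5$ and
$\|\phi_n\|\ge1/10$. Then $\|\phi_j\|,\|w_j\|\ge N^{-n}/10$ for $0\le j\le n$.

Now take any linear orbits $w_j=N^jw_0$ and $\phi_j=N^j\phi_0$ that
obey~\eqref{e:pat}, whether or not they come from the same arc. Then
\begin{equation}\label{e:drift}
\mathcal D:=-\sum_{j=0}^{n-1}\frac{\gamma'(\phi_j)}{\sin w_{j+1}}
=\frac{D'(\phi_{n_1})}{N\Delta}+O(1),
\end{equation}
with an error independent of $n_2$. Indeed, the terms with $j<n_1$ are bounded.
The remaining denominators are $T(c)\sin N\Delta$,
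$\sin N^2\Delta,\dots,\sin N^{n_2}\Delta$. Using $1/\sin x=1/x+O(x)$ gives the
series for $D'/(N\Delta)$, with an omitted tail $O(N^{-n_2}/\Delta)$. Fix $n_2$
so large that $\pm\mathcal D\ge1$.

\emph{Step 3: the first standard arc.} Take a global maximum of $D$ such that
$D$ is not constant on any left neighbourhood. As it is approached from the
left, $(\sqrt D)'$ tends to zero and takes positive values. We can therefore
choose $Y$ just to its left, with $D>0$ and $\sin N\phi\neq0$, and $\kappa_0>0$,
so that $\kappa(\sqrt D)'$ takes the value $\sqrt2$ on $Y$ for every
$\kappa\in[\kappa_0,N^n\kappa_0]$. By uniform continuity there is $\ell>0$ such
that $|\kappa(\sqrt D)'-\sqrt2|<\beta/8$ on a subinterval of length $5\ell$. An
interval $Y'$ of length $\ell/2$ within it avoids the two given intervals.

Let $k$ be the multiple of $n$ for which
$\kappa=\sqrt{2a}\,N^{k-1}\in[\kappa_0,N^n\kappa_0)$. Thus
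$N^k\asymp a^{-1/2}$. We next fix a large time $t_0$, and then take $a$ small.
Constants below may depend on the choices already made, but not on $t_0$ or $a$.

On a critical arc $T(u)=T(c)+O(a^{4/3})$ in $C^2$. Since $|T'(\pm1)|=N^2$,
iteration gives, in $C^2$ as $a\to0$,
\[
1-u_{t_0}=aN^{2t_0-2}\,[D_{t_0}(\phi)+o(1)],\qquad
v_{t_0}=\cos N^{t_0}\phi+o(1),
\]
where $D_{t_0}$ is~\eqref{e:D} summed over $j<t_0$. So
$w_{t_0}=\kappa N^{t_0}\sqrt{D_{t_0}}+o(1)$, and
$\phi_{t_0}=N^{t_0}\phi+o(1)$ wherever $\|N^{t_0}\phi\|\ge1/40$. The slope of
this curve is $\kappa(\sqrt{D_{t_0}})'+o(1)$, and its second derivative is
$O(t_0N^{-t_0})+o(1)$. For large $t_0$ the image of $Y'$ therefore contains a
standard arc with $|f'-\sqrt2|<\beta/4$ and $w\asymp N^{t_0}$.

\emph{Step 4: the true orbits follow the linear ones.} From time $t_0$ we
proceed in blocks of $n$ steps. In each block we select one of the subarcs of
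Step~2 and apply the true map; Step~5 checks that the image contains standard
arcs again. We claim that along the selected orbits
\begin{equation}\label{e:dist}
\|N\theta_t\|\ge C^{-1}\min(N^{t-k},N^{-t_0}),\qquad t\ge t_0 .
\end{equation}
While this holds, \eqref{e:psi} shows that step $t$, in the coordinates
$(w,\phi)$, differs from the linear map in $C^2$ by at most
\[
\varepsilon_t=C(N^{-t}+N^{t_0}\sqrt a).
\]
The number $\varepsilon=\varepsilon_{t_0}$ is as small as we please. Within each
block the true orbits thus follow the linear ones to $O(\varepsilon)$, and
$\|\phi\|,\|w\|\ge N^{-n}/20$.

Suppose that~\eqref{e:dist} holds before time $t$. Summing the errors gives
\begin{equation}\label{e:delay}
N^{s+k-t}\theta_t=w_s+O(\varepsilon),\qquad t_0\le s\le t .
\end{equation}
If $t+1\ge t_0+k$, take $s=t+1-k$ to get $\|N\theta_t\|\ge N^{-n}/40$. Otherwise
take $s=t_0$, which gives $\theta_t\asymp N^{t-k}$. This proves~\eqref{e:dist}
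if $N\theta_t\le\pi/2$. If $N\theta_t>\pi/2$, then $N^{t-k}\ge C^{-1}$ and
\[
\|N\theta_t\|\ge N^{t+1-t_0-k}\,\|w_{t_0}+O(\varepsilon)\|\ge C^{-1}N^{-t_0}.
\]
The claim follows by induction.

\emph{Step 5: the slope.} A block replaces $f''$ by $N^{-n}f''+O(\varepsilon)$,
which preserves $|f''|\le\beta$. In the first $k$ steps, whichever signs are
selected, the slope changes by at most
$C\sum\varepsilon_t\le C(N^{-t_0}+kN^{t_0}\sqrt a)<\beta/4$. In later blocks
$\|N\theta_t\|\ge N^{-n}/40$, so by~\eqref{e:psi} one step changes the slope by
\[
-N^{k-1}a\,\frac{\gamma'(\phi_t)}{\sin\theta_{t+1}}+O(a).
\]
By~\eqref{e:delay}, $\theta_t=w_{t-k}+O(\varepsilon)$. Since $n$ divides $k$,
the angle $\theta$ repeats the pattern~\eqref{e:pat} that was imposed on $w$ in
an earlier block. The change of slope over a block is therefore
\[
N^{k-1}a\,[\mathcal D+O(\varepsilon)]+O(a).
\]
This is of order $\sqrt a$, and by~\eqref{e:drift} it has the sign selected in
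the current block. Select $+$ if $f'\le\sqrt2$ somewhere on the arc, and $-$
otherwise. As $f'$ varies by at most $\beta/20$ along the arc, the bound
$|f'-\sqrt2|\le\beta$ persists.

Each block thus produces two disjoint standard arcs from one, and the nested
preimages define a Cantor set in $Y'$. For $1\le t\le t_0$ its orbits have $u_t$
near $\pm1$. For $t\ge t_0$ they have either $0<\theta_t\le\pi/(2N)$ or
$\|N\theta_t\|\ge C^{-1}N^{-t_0}$. Also $\|N\phi_t\|\ge C^{-1}N^{-t_0}$ at all
times. They are therefore survivors, with $\delta$ independent of $a$.
\end{proof}

From now on $\Omega$ contains $q_0$ and $\{c\}\times\cos Y$ in its interior. The
determinant
\[
\det J_\sigma=a^2\sigma^2g'(u)g'(v)-(1-a)^2T'(u)T'(v)
\]
vanishes simply on a critical arc $Z_\sigma$ with $U=O(a^2)$. On any critical
arc, $|\det J_\sigma|\ge C^{-1}a$ wherever $|U|>a$.

Let $z_a(\phi)$ be an analytic family of critical arcs. A \emph{hit} is a
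nondegenerate zero $(\phi_*,a_*)$ of
\[
(\phi,a)\mapsto H_a^{n_*}(z_a(\phi))-q_a
\]
for some $n_*$, such that every $J_\sigma$ is invertible along the orbit at all
times $t\ge1$.

\begin{lemma}\label{l:hit}
There is $K$ such that, for small $a$, a survivor is a limit of hits if the
family is $Z_\sigma$, or if at the survivor
\begin{equation}\label{e:fast}
|U|>a,\qquad |\partial_aU|>K/a .
\end{equation}
In particular each $Z_\sigma$ has hits at a dense set of couplings in $(0,a_0)$.
\end{lemma}
\begin{proof}
We have $|(T^t)'(\cos\theta)|=N^t|\sin N^t\theta/\sin\theta|$. Along an orbit
that stays $\delta/2$ away from the critical points, each step either leaves
$|\sin\theta|$ above a fixed constant or does not decrease it. The derivative is
then at least $C^{-1}N^t$. By continuity a fixed iterate of $H_a$ is uniformly
expanding near the orbit $z_t=H_a^t(z_0)$, $t\ge1$, of any survivor $z_0$.

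Consequently the inverse branches from $z_t$ back to $z_1$ are defined on balls
of a fixed small radius $r_0$ and contract exponentially. This remains true for
all couplings $a'$ in a complex disc of fixed size about $a$. The branches
converge to a holomorphic continuation $\hat z(a')$ of $z_1$, with bounded
velocity
\begin{equation}\label{e:vel}
\hat z'(a)=-\sum_{t\ge1}[DH_a^t(z_1)]^{-1}\,\partial_aH_a(z_t).
\end{equation}

The preimages of $q_0$ under $H_0$ are dense in the square. Their orbits avoid
the critical lines, because a critical coordinate remains at $\pm1$ from the
next step on. Fix a finite $r_0/2$-dense set of them and continue it to small
$a$. Applying the inverse branches gives preimages of $q_{a'}$ that converge to
$\hat z(a')$ in $C^1$, and along whose orbits every $J_\sigma$ is invertible. It
suffices, therefore, to show that the survivor is a nondegenerate zero of
\[
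(\phi,a)\mapsto H_a(z_a(\phi))-\hat z(a).
\]

The Jacobian of this map is $\pm\det J_1\,\sin\phi\;\partial_aU+O(1)$, which is
nonzero under~\eqref{e:fast} if $K$ is large. For $Z_\sigma$, use unexchanged
labels and let $a\to0$. The $\phi$-derivative tends to $(0,-N\sin N\phi)$. The
series~\eqref{e:vel} converges uniformly, so the $u$-component of the
$a$-derivative tends uniformly to
\[
\gamma(\phi)-T(c)-T(c)\sum_{t\ge1}N^{-2t}[1-\gamma(N^t\phi)]=-T(c)D(\phi).
\]
Both $\sin N\phi$ and $D$ are bounded away from zero on $Y$.
\end{proof}

Hits will be used in the following way. Let $\Theta(\phi,a)$ be the
$\zeta$-coordinate of $H_a^{n_*}(z_a(\phi))$. For any smooth $\zeta(\phi,a)$ and
large $m$, the implicit function theorem solves
\begin{equation}\label{e:aim}
\Theta(\phi,a)=\lambda(a)^{-m}\zeta(\phi,a)
\end{equation}
at a point exponentially close to the hit. By~\eqref{e:lin}, the orbit then
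reaches $\Psi(\zeta)$ after $m$ further steps. At this point
$m\omega_\sigma(a)=m\omega_\sigma(a_*)+o(1)$, so Lemma~\ref{l:rot} controls the
rotation that vectors undergo on the way.

\subsection{Saddles of long period}
A \emph{saddle} is a periodic point of $H_a$ with one multiplier $\mu$ outside
the unit circle and one, possibly zero, inside it. Its unstable manifold has an
analytic parametrisation with $W(\mu s)=H_a^\tau(W(s))$, $s\in\mathbb R$. Call
the saddle \emph{good} if it lies in the interior of $\Omega$, and a regular
piece of $W$ is a critical arc whose continuation in $a$
satisfies~\eqref{e:fast} outside two open $\phi$-intervals of length $\ell$.
This is an open condition on $a$.

\begin{lemma}\label{l:first}
For every $\epsilon>0$, every open interval in $(0,a_0)$ contains a coupling
with a good saddle that has $\det M_1=0$ and spends more than a fraction
$1-\epsilon$ of its time at distance less than $\epsilon$ from $q_a$.
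\end{lemma}
\begin{proof}
Apply Lemma~\ref{l:rot} with an accuracy much finer than $a^{2/3}$, and take a
hit of $Z_1$ in the resulting subinterval. Let $\zeta(\phi,a)$ parametrise $Z_1$
in the coordinate $\zeta$, let $\zeta_*$ be its value at the hit, and let $R$
denote $H_a^{n_*}$ near $\zeta_*$ in this coordinate. Solving~\eqref{e:aim}
gives couplings $a_m\to a_*$ and points $\zeta_m\to\zeta_*$ of $Z_1$ fixed by
$F=\lambda^mR$. All but a bounded number of points of these periodic orbits are
within $\epsilon$ of $q_a$.

The matrix $DF(\zeta_m)$ has rank one. Let the unit vector $e_m$ span its image.
By Lemma~\ref{l:rot}, along a subsequence $e_m\to e$, where $e$ makes an angle
between $a^{2/3}/100$ and $a^{2/3}/50$ with the imaginary axis. The kernel of
$DR$ is within $O(a)$ of the real axis, so $DR\,e\ne0$. With $L=|\lambda|^m$, we
may thus assume that the nonzero multiplier satisfies $\mu/L\to\mu_*\ne0$. The
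orbit is a saddle.

Write its unstable manifold in the coordinate $\zeta$ as
$W(s)=\zeta_m+se_m+s^2Q(s)$. The equation $W(s)=F(W(s/\mu))$ becomes
\[
Q(s)=\mu^{-2}DF(\zeta_m)\,Q(s/\mu)+O(1/L).
\]
The right side is a contraction on the unit ball of bounded holomorphic
functions on any fixed disc, and $Q=O(1/L)$. Hence $W$ converges, with its
derivatives, to the line $\zeta_*+se$. In angle variables this line is
$\theta=\theta_c+b(\phi-\phi_*)+O(a)$ in $C^2$, with $|b|$ the tangent of the
chosen angle. It is a critical arc, and $|U|>a$ for $|\phi-\phi_*|\ge\ell/2$.

It remains to estimate the speed. Let $h(s)=L^{-1}\det(W'(s),\partial_aW(s))$.
Differentiating $W(\mu s)=F(W(s))$ in $s$ and in $a$, and taking the determinant
of the results, gives
\[
\mu L\,h(\mu s)=\det(DF\,W'(s),\partial_aF)+L\,\det DF\;h(s),
\]
with the derivatives of $F$ evaluated at $W(s)$. For $s=O(1/L)$ we have
$\partial_aF=\lambda^m[\partial_aR+O(m/L)]$. The first term is then
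$L^2[b_0+o(1)]$, where $b_0=\det(DR\,e,\partial_aR)$ is nonzero because the hit
is nondegenerate. Also $\det DF=L^2s\,[b_1+o(1)]$, where
$b_1=\partial_e\det DR$. So for bounded $s$,
\[
h(s)=b_0/\mu_*+o(1)+s\,[b_1/\mu_*^2+o(1)]\,h(s/\mu).
\]
Applying this first for $s=O(1/L)$ shows that $h(s/\mu)\to b_0/\mu_*$. Hence $h$
converges locally uniformly to $(b_0/\mu_*)(1+b_1s/\mu_*^2)$, which has at most
one zero. Away from that zero $|\partial_aU|$ grows like $L$. Thus the saddle is
good for large $m$ in the subsequence.
\end{proof}

\subsection{Stable states of long period}
The next lemma makes either the determinant or the trace of one mode vanish.

\begin{lemma}\label{l:step}
Let $p$ be a good saddle throughout an open interval $I\subset(0,a_0)$.
\begin{enumerate}
\item[(a)] If $0\le\sigma<1$, then for some $a\in I$ there is a good saddle $p'$
of odd period with $\det M_\sigma(p')=0$.
\item[(b)] If $0<\sigma\le1$ and the eigenvalues of $M_\sigma(p)$ have distinct
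moduli on $I$, then for some $a\in I$ there is a periodic point $p'$ with
$\tr M_\sigma(p')=0$. It is a good saddle if $\sigma<1$.
\end{enumerate}
The least period of $p'$ can be made arbitrarily large. Moreover $p'$ can be
made to inherit any finitely many of the following properties that $p$ has on
$I$: $\rho(M_{\sigma'})<1$; $|\det M_{\sigma'}|<1$; spending more than a
fraction $1-\epsilon$ of the time at distance less than $\epsilon$ from $q_a$.
\end{lemma}

\begin{proof}
We construct an arc of homoclinic orbits, with $a$ varying along it, on which
the relevant quantity changes sign. We then close these orbits. The interval $I$
is shrunk as needed.

\emph{Step 1: passage near $p$.} Let $\tau$ be the period of $p$. Take local
coordinates $(\xi,\eta)$, analytic also in $a$, in which the local stable
manifold is $\eta=0$ and the local unstable manifold is $\xi=0$. We use
Shilnikov's boundary value problem~\cite[Ch.~3]{SSTC}. For small $\xi_0,\eta_m$
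and any $m$ there is a unique orbit $(\xi_j,\eta_j)_{0\le j\le m}$ of
$H_a^\tau$ near $p$ with these data, and for some $\vartheta<1$
\begin{equation}\label{e:shil}
|\xi_{j+1}|\le\vartheta|\xi_j|,\qquad |\eta_j|\le\vartheta|\eta_{j+1}| .
\end{equation}
The orbit is found by a contraction that solves for $\xi$ forwards and $\eta$
backwards. This does not require the map to be invertible, and it works for
complex data. By Cauchy's estimates $\xi_m$ and $\eta_0$, as functions of
$(\xi_0,\eta_m,a)$, are $O(\vartheta^m)$ together with their derivatives.

In case (b), let $\nu$ be the dominant eigenvalue of $M_\sigma(p)$, which is
real. Let $\Pi_m$ be the product of the $J_\sigma$ over these $m$ periods. The
$j$-th factor of $\nu^{-m}\Pi_m$ is
$M_\sigma(p)/\nu+O(\vartheta^j+\vartheta^{m-j})$, and the powers of
$M_\sigma(p)/\nu$ converge to a projection of rank one. Split off $j$ factors at
each end, let $m\to\infty$, and then let $j\to\infty$. This gives, uniformly,
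\begin{equation}\label{e:rank}
\nu^{-m}\Pi_m\to r(\eta_m)\,l(\xi_0),
\end{equation}
with the data $\xi_0,\eta_m$ held fixed. The column $r$ and the row $l$ are
analytic, and at $p$ they are the dominant eigenvectors. The product of the
$J_\sigma$ over one period carries $r$ at a point to $\nu r$ at its image. This
extends $r$ analytically along the whole curve $W(s)$, where its zeros are
isolated.

\emph{Step 2: a piece of stable manifold crossing $Z_\sigma$.} By compactness
there is $\epsilon_0>0$ such that no nonzero trigonometric polynomial of degree
at most four, in one or two angles, vanishes on an $\epsilon_0$-dense set. Apply
Lemma~\ref{l:rot} with $\epsilon_0$, and take a hit of $Z_\sigma$ in the
resulting subinterval. Let $R$ be $H_a^{n_*}$ in the coordinate $\zeta$, and let
$A(\zeta)$ be the corresponding product of the $J_\sigma$ in the frames
$E_\sigma$. Then $\det A$ vanishes simply on $Z_\sigma$.

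By~\eqref{e:aim}, for large $j$ there are a coupling $a_j$ and a point
$\zeta_j\in Z_\sigma$ that $\lambda^jR$ sends to $p$. Near $\zeta_j$ define
\[
\chi(\zeta)=\eta(\lambda^jR(\zeta)),\qquad
\alpha(\zeta)=(lE_\sigma)(\lambda^jR(\zeta))\;\lambda_\sigma^jA(\zeta).
\]
The zeros of $\chi$ lie in the stable manifold of $p$, and $\alpha$ is the
pullback of $l$, needed only in case (b). Let $x=d\eta\,\lambda^j$ and
$y=lE_\sigma\lambda_\sigma^j$ be the rows obtained at $p$. Let $e_Z$ be tangent
to $Z_\sigma$, let $e_0$ span the kernel of $A$, and let $e_1$ be perpendicular
to $e_0$. Finally let $e=(x\,DR)^\perp$, a vector linear in $x$ and annihilated
by $x\,DR$. Since $Ae_0=0$, at $\zeta_j$ we have
\begin{equation}\label{e:three}
d\chi\,e_Z=x\,DR\,e_Z,\qquad \alpha e_1=yAe_1,\qquad
(\partial_e\alpha)e_0=y\,(\partial_eA)\,e_0 .
\end{equation}

As $j\to\infty$, the coefficients of these polynomials in $(x,y)$ converge to
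their values at the hit, and none of the limiting polynomials is zero. For the
first, $DR\,e_Z\ne0$ by nondegeneracy. For the second, $A$ has rank one. For the
third, whenever the first is nonzero the vector $e$ is transverse to $Z_\sigma$,
so $\partial_e\det A\neq0$, which forces $(\partial_eA)e_0\ne0$. When $\sigma=1$
the row $y$ is proportional to $x$. But then $A=DR$, so $e$ is a multiple of
$e_0$, and the three polynomials remain nonzero on setting $y=x$.

Their product has degree four. By the choice of $\epsilon_0$, all three
quantities in~\eqref{e:three} are nonzero for some large $j$, which we fix. In
case (a) we require only the first. For $a$ near $a_j$, the set $\chi=0$ then
contains a short, nearly straight, regular arc $S$ that crosses $Z_\sigma$
transversally. In case (b), $\alpha e_0$ has opposite signs at the ends of $S$,
and so does $\alpha e'$ for all $e'$ close to $e_0$.

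\emph{Step 3: an arc of homoclinic orbits.} Apply Lemma~\ref{l:rot} near $a_j$,
with a finer accuracy determined by $S$. By Lemma~\ref{l:surv}, the critical arc
in the unstable manifold of $p$ has infinitely many survivors
satisfying~\eqref{e:fast}. In case (b), choose one at which $r\ne0$.
Lemma~\ref{l:hit} gives a nearby hit. Every $J_\sigma$ is invertible along its
orbit, including at the first point, so $r$ arrives near $q_a$ as a nonzero
vector $\tilde r(\phi,a)$ in the frame $E_\sigma$.

Let $\Theta$ be as in~\eqref{e:aim} for this hit. For large $i$, the map
$(\phi,a)\mapsto\lambda^i\Theta$ takes an exponentially small region near the
hit diffeomorphically onto a neighbourhood of $S$, and its inverse has
exponentially small derivative. The equation
\[
\chi\bigl(\lambda^i\Theta(\phi,a)\bigr)=0
\]
therefore defines a regular compact arc $\mathcal C$ of homoclinic orbits of
$p$, whose image in the $\zeta$-plane is $C^1$-close to $S$.

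Along $\mathcal C$, the directions of the unstable tangent
$\lambda^i\partial_\phi\Theta$ and of $\lambda_\sigma^i\tilde r$ are constant up
to $o(1)$. Lemma~\ref{l:rot} allows us to choose $i$, of either parity, so that
\begin{itemize}
\item if $\sigma<1$, the unstable tangent is transverse to $S$;
\item in case (b), the direction of $\lambda_\sigma^i\tilde r$ is close to
$e_0$, so that $\alpha\lambda_\sigma^i\tilde r$ has opposite signs at the ends
of $\mathcal C$.
\end{itemize}

\emph{Step 4: closing the orbits.} Each orbit in $\mathcal C$ goes from a point
$(0,\eta)$ with $\eta\ne0$ to the local stable manifold in a fixed number $n'$
of steps. Choose the parity of $i$ so that $n'$ is odd. Let $B=(B_1,B_2)$ be
$H_a^{n'}$ in the coordinates $(\xi,\eta)$. Orbits of period $m\tau+n'$ are
given by
\[
(\xi_0,\eta_0)=B(\xi_m,\eta_m,a),
\]
in the unknowns $(\xi_0,\eta_m,a)$. As $m\to\infty$ this system converges in
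$C^1$ to $(\xi_0,0)=B(0,\eta_m,a)$, which defines $\mathcal C$ regularly. For
large even $m$ there is thus an arc $\mathcal C_m$ of orbits of odd period,
converging uniformly to $\mathcal C$.

In case (a), the value of $\det J_\sigma$ at the point of the orbit near $S$ has
opposite signs at the ends of $\mathcal C_m$. In case (b), \eqref{e:rank} shows
that $\nu^{-m}\tr M_\sigma$ converges to $\alpha\lambda_\sigma^i\tilde r$ times
a fixed power of $\nu$, so it too has opposite signs at the ends. The
intermediate value theorem gives $p'$.

By~\eqref{e:shil} the $\eta_j$ are distinct, so the least period is at least
$m$. The distances of the $(\xi_j,\eta_j)$ from $p$ have a bounded sum, and $n'$
does not depend on $m$. Hence $\|M_{\sigma'}(p')\|\to0$ if
$\rho(M_{\sigma'}(p))<1$, and $\det M_{\sigma'}(p')\to0$ if
$|\det M_{\sigma'}(p)|<1$. The statement about the time spent near $q_a$ is
inherited for the same reason.

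\emph{Step 5: the new saddle is good when $\sigma<1$.} Here
$\partial_\eta B_2\ne0$ on $\mathcal C$, and we use the graph transform proof of
the inclination lemma. Let $\xi=f(\eta,a)$ be a small holomorphic graph over the
local unstable disc. Given $\eta_m$ in that disc, the equation
$(\xi_0,\eta_0)=B(f(\eta,a),\eta,a)$ has a unique solution $(\xi_0,\eta)$ near
the homoclinic orbit. Define a new graph by
$\tilde f(\eta_m,a)=\xi_m(\xi_0,\eta_m,a)$.

By Step~1, the size of $\tilde f$, the Lipschitz constant of
$f\mapsto\tilde f$, and the derivative $\partial\eta/\partial\eta_m$ are all
$O(\vartheta^m)$. So there is an invariant graph, which attracts nearby graphs
and on which the return map expands. Thus $p'$ is a saddle, and this graph lies
in its unstable manifold. As $m\to\infty$ the graph converges to $\xi=0$, with
all derivatives in $(\eta,a)$. A fixed iterate carries part of $\xi=0$ onto the
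critical arc of $p$. The inequalities defining a good saddle are strict, so they
hold for $p'$ when $m$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Lemma~\ref{l:first} gives a subinterval of $I$ with a good saddle that has
$|\det M_1|<1$ and spends the required time near $q_a$. Treat the finitely many
$\sigma\in\Sigma\setminus\{1\}$ in turn. After each use of Lemma~\ref{l:step},
pass to the new saddle and to a small interval about the new coupling, keeping
all the strict inequalities already obtained.

Lemma~\ref{l:step}(a) makes $\det M_\sigma=0$. If $\sigma=0$, then $M_0$ is a
product of an odd number of antidiagonal matrices, so its trace vanishes as well
and $\rho(M_0)=0$. If $\sigma>0$ and $\rho(M_\sigma)<1$, nothing more is needed.
Otherwise, on a small interval, the eigenvalues of $M_\sigma$ have distinct
moduli and $|\det M_\sigma|<1$. Lemma~\ref{l:step}(b) then gives a good saddle
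with zero trace, and so
\[
\rho(M_\sigma)=|\det M_\sigma|^{1/2}<1 .
\]

We arrive at a good saddle with $|\det M_1|<1$ and $\rho(M_\sigma)<1$ for all
$\sigma\in\Sigma\setminus\{1\}$. A last use of Lemma~\ref{l:step}(b), with
$\sigma=1$, gives an orbit of arbitrarily large least period that
satisfies~\eqref{e:stab}.
\end{proof}

\section{Nonlinear stability}\label{s:non}
On a finite lattice a linearly stable periodic state attracts a neighbourhood of
itself, and it persists under small changes of $a$. Its basin has positive
probability when the initial values $\Phi_{x,0}$ are independent and uniform, as
in the simulations of Ref.~\cite{D02}.

\begin{theorem}
For every lattice, the couplings at which Eq.~\eqref{e:cml} has an attracting
periodic state contain an open dense subset of $(0,a_0)$. There is a residual
subset of $(0,a_0)$ on which every lattice has infinitely many attracting
periodic states.
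\end{theorem}
\begin{proof}
For a given lattice and $\epsilon=1/j$, the couplings with an orbit as in
Theorem~\ref{t:main} form an open dense set. Intersect these sets over all
positive integers $j$ and over the countably many lattices. At a coupling in the
intersection, each lattice has attracting states of unbounded least period.
\end{proof}

These attractors change time averages by an amount that does not vanish with
$a$. On their basins, the average of a smooth observable is within
$O(a+\epsilon)$ of its average on the antiphase orbit $q_0$. The nearest
neighbour correlation, which is zero for the uncoupled maps, becomes
\begin{equation}
\langle\Phi_x\Phi_{x+1}\rangle=\cos\theta_q\cos N\theta_q+O(a+\epsilon).
\end{equation}
The leading term equals $-1/4$ for both $N=2$ and $N=3$. For $N=2$ the self
energy $V=\langle\frac23\Phi^3-\Phi\rangle$, also zero at $a=0$, becomes
$\frac1{12}+O(a+\epsilon)$. The scaling $V(a)-V(0)=O(\sqrt a)$ found in
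Refs.~\cite{B02,GB} therefore cannot hold for almost every initial condition of
an even ring throughout any interval of sufficiently small couplings. It may
still describe most initial conditions, or almost every coupling.

\section{Conclusion}
On finite bipartite lattices, stability at weak coupling is not confined to a
sequence of isolated windows. The windows are dense in an interval that does not
depend on the size or dimension of the lattice, and a topologically generic
coupling in that interval has infinitely many periodic attractors. This holds
for every degree and all four types of coupling, including the models $2A$ and
$3A$, which have no stable synchronised periodic states. One parameter is enough
because a mode, once stabilised, stays stable on all later orbits, which spend
nearly all of their time close to the earlier ones.

For chaotic quantisation, it follows that no interval of weak couplings
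guarantees chaos for almost every initial condition on these lattices. The
theorem does not exclude a coexisting chaotic attractor. Nor does it give a
numerical value of $a_0$, or lower bounds on the windows and basins, which are
presumably extremely small.

Two cases remain open. Odd rings do not have the two-sublattice states used here.
The infinite lattice has a continuum of modes, so the induction does not
terminate. Dettmann's synchronised states are stable in both settings, but the
present argument does not decide whether windows are dense there.

\end{document}
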